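\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\RR}{\widehat{\mathbb R}}
\newcommand{\Prob}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\V}{\mathcal V}
\newcommand{\Sing}{\operatorname{Sing}\Pi}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\p}{\mathbf p}
\newcommand{\q}{\mathbf q}
\newcommand{\bt}{\mathbf t}
\newcommand{\m}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\begin{document}
\title[Integrable kernels and conditional measures]{Integrable kernels, rigidity and conditional measures of determinantal point processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
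Consider a determinantal point process on an open set $U\subset\R$, induced by an orthogonal projection with a continuous kernel. If the boundary of $U$ is at most countable, it is shown that the conditional measures with respect to the configuration outside compact sets are orthogonal polynomial ensembles if and only if the kernel is integrable. Neither a growth condition nor rigidity is assumed. For kernels with the division property the weights are given by a closed formula. The condition on $U$ is sharp: every open set with uncountable boundary carries a smooth integrable projection kernel whose process is not rigid.
\end{abstract}
\maketitle

\section{Formulation of the main results.}

\subsection{Conditional measures.}
Let $U\subset\R$ be open and let $\Prob$ be a point process on $U$. For a Borel set $C\subset U$, write $\#_C(X)$ for the number of particles of a configuration $X$ in $C$, $\F_C$ for the $\sigma$-algebra generated by $X\cap C$, and $\Prob(\cdot|X;C)$ for the conditional law of $X\setminus C$ given $X\cap C$. Following Ghosh and Peres \cite{GP}, we call $\Prob$ \emph{rigid} if, for each compact $B\subset U$, the variable $\#_B$ agrees almost surely with an $\F_{U\setminus B}$-measurable one. The $l$-particle \emph{orthogonal polynomial ensemble} on $B$ with weight $w\ge0$ is the probability measure
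\[
Z^{-1}\Delta(\bt)^2\prod_{i=1}^l w(t_i)\,dt_i,\qquad \Delta(\bt)=\prod_{i<j}(t_i-t_j),\quad \bt\in B^l .
\]

By a \emph{projection kernel} we mean a continuous function $\Pi$ on $U\times U$ which is the kernel of an orthogonal projection in $L_2(U)$. The projection is also denoted by $\Pi$, its range by $L$, and its determinantal process by $\Prob_\Pi$. Elements of $L$ are continuous, and $\varphi(p)=\langle\varphi,k_p\rangle$, where $k_p=\Pi(\cdot,p)\in L$ depends continuously on $p$. Put $L(p)=\{\varphi\in L:\varphi(p)=0\}$.

\begin{assumption}\label{div}
For every $p\in U$ we have $(x-p)^{-1}L(p)\subset L$.
\end{assumption}

Bufetov \cite[Theorems 1.1, 1.4]{B-cond} proved that $\Prob_\Pi(\cdot|X;U\setminus I)$ is an orthogonal polynomial ensemble for every compact interval $I\subset U$, provided that $\Pi$ is smooth, Assumption \ref{div} holds, $\Prob_\Pi$ is rigid, and
\begin{equation}\label{growth}
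\int_U\frac{\Pi(x,x)}{1+x^2}\,dx<\infty .
\end{equation}
We remove condition \eqref{growth}, determine the sets $U$ on which rigidity is automatic, prove a converse, and compute the weight.

\subsection{The characterization.}
We call $\Pi$ \emph{integrable} if the function $\omega(x,y)=(x-y)\Pi(x,y)$ has rank at most two, that is,
\begin{equation}\label{integ}
\omega(x,y)=F(x)\cdot G(y)\qquad\text{for some }F,G:U\to\mathbb C^2 .
\end{equation}
Assumption \ref{div} implies integrability, by Bufetov and Romanov \cite[Theorem 2.1]{BR}.

Let $\RR=\R\cup\{\infty\}$. The \emph{singular set} $\Sing$ consists of those $s\in\RR$ for which $\int_{V\cap U}\Pi(x,x)\,dx=\infty$ for every neighbourhood $V$ of $s$. It is a compact subset of $\partial U\cup\{\infty\}$. Under \eqref{growth} it is contained in $\{\infty\}$. Below, ``countable'' means ``at most countable''.

\begin{theorem}\label{main}
Let $\Pi$ be a projection kernel on an open set $U\subset\R$.

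\emph{1.} The following conditions are equivalent:
\begin{itemize}
\item[(a)] for every compact $B\subset U$ and $\Prob_\Pi$-almost every $X$, the measure $\Prob_\Pi(\cdot|X;U\setminus B)$ is an orthogonal polynomial ensemble;
\item[(b)] $\Pi$ is integrable and $\Prob_\Pi$ is rigid.
\end{itemize}

\emph{2.} If $\Pi$ is integrable and $\Sing$ is countable, then $\Prob_\Pi$ is rigid.

In particular, if $\partial U$ is countable, for instance if $U$ is an interval, then \emph{(a)} holds if and only if $\Pi$ is integrable.
\end{theorem}

Claim 2 shows that the rigidity hypothesis in \cite{B-cond} follows from the other hypotheses made there. One might expect all integrable projection kernels to give rigid processes. This is false, and countability of the boundary is exactly the right condition.

\begin{theorem}\label{sharp}
Let $U\subset\R$ be an open set with uncountable boundary, and let $I\subset U$ be a compact interval of positive length. There is a smooth real integrable projection kernel $\Pi$ on $U$, satisfying Assumption \ref{div}, such that $\#_I$ does not agree $\Prob_\Pi$-almost surely with any $\F_{U\setminus I}$-measurable function. In particular, \emph{(a)} fails.
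\end{theorem}

For example, $U$ can be the complement of a Cantor set of zero capacity.

\subsection{The weights.}\label{weights}
In this subsection Assumption \ref{div} holds and $\Sing$ is countable. We also suppose that $\dim L=\infty$ and that $\Pi(p,p)>0$ on $U$. Nothing is lost by this. If $\dim L<\infty$, then $\Prob_\Pi$ is itself an orthogonal polynomial ensemble, by \eqref{LN} below. If $\Pi(p,p)=0$, then division by $x-p$ is a bounded operator on $L$; iterating it, we see that all of $L$ vanishes near $p$. Such points therefore fill whole components of $U$, and these components can be deleted.

Fix $o\in U$. Let $Q$ be the orthogonal projection onto $L(o)$, and put
\[
v(x)=\frac1{x-o},\qquad T=Qv|_{L(o)},\qquad f_{p,q}(x)=2\log\Bigl|\frac{x-p}{x-q}\Bigr| .
\]
For a tuple $\p=(p_1,\dots,p_l)$ of distinct points, put $D(\p)=\det\Pi(p_i,p_j)$. Let $\Pi^\p$ be the projection onto $\bigcap_i L(p_i)$, and put $\Prob_\Pi^\p=\Prob_{\Pi^\p}$. By Shirai and Takahashi \cite{ST}, these are the reduced Palm measures of $\Prob_\Pi$.

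\begin{proposition}\label{objects}
\emph{1.} The operator $T$ is bounded and self-adjoint, and it has an orthonormal eigenbasis $e_1,e_2,\dots$ with eigenvalues $\la_1,\la_2,\dots$. Put $a_j=o+1/\la_j\in\RR$. The points $a_j$ can accumulate only on $\Sing$, and those lying in $U$ are exactly the zeros of $\Pi(\cdot,o)$.

\emph{2.} Put $e_0=k_o/\|k_o\|$. For each $t\in U$ the limit
\begin{equation}\label{wPi}
w_\Pi(t)=\lim_{N\to\infty}\biggl|\frac{\Pi(t,o)}{\prod_{j=1}^N(1-\la_j(t-o))}\biggr|^2\exp\biggl(\sum_{j=0}^N\int_U f_{t,o}|e_j|^2dx\biggr)
\end{equation}
exists in $(0,\infty)$. Here the fraction is extended by continuity.

\emph{3.} There are smooth functions $\phi_n:\RR\to[0,1]$, each vanishing near $\Sing$, and equal to $1$ on any given compact subset of $\RR\setminus\Sing$ for large $n$, such that for all $p,q\in U$ the limit
\begin{equation}\label{Psi}
\Psi_{p,q}(X)=\lim_{n\to\infty}\exp\biggl(\sum_{x\in X}\phi_n(x)f_{p,q}(x)-\int_U\phi_n f_{p,q}\,\Pi(x,x)\,dx\biggr)
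\end{equation}
exists in $(0,\infty)$ almost surely under $\Prob_\Pi$ and under every $\Prob_\Pi^\q$.
\end{proposition}

Fix a smooth function $\theta:\RR\to[0,1]$ equal to $1$ on $[-1,1]$ and to $0$ outside $[-2,2]$.

\begin{theorem}\label{explicit}
Under the assumptions of this subsection the following holds.

\emph{1.} For any $l$-tuples $\p$ and $\q$, each consisting of distinct points, the measures $\Prob_\Pi^\p$ and $\Prob_\Pi^\q$ are equivalent, and
\begin{equation}\label{RN}
\frac{d\Prob_\Pi^\p}{d\Prob_\Pi^\q}(X)=\frac{D(\q)}{D(\p)}\,\frac{\Delta(\p)^2}{\Delta(\q)^2}\prod_{i=1}^l\frac{w_\Pi(p_i)}{w_\Pi(q_i)}\,\Psi_{p_i,q_i}(X).
\end{equation}

\emph{2.} Let $B\subset U$ be a Borel set with $\int_B\Pi(x,x)\,dx<\infty$. For $\Prob_\Pi$-almost every $X$, the measure $\Prob_\Pi(\cdot|X;U\setminus B)$ is the $\#_B(X)$-particle orthogonal polynomial ensemble on $B$ with the weight
\[
w_{B,X}(t)=w_\Pi(t)\,\Psi_{t,o}(X\setminus B).
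\]

\emph{3.} If $\Sing\subset\{\infty\}$, for instance if $U=\R$, then for almost every $X$ and almost every $t$ we have, with $R$ running over the powers of $2$,
\begin{equation}\label{product}
w_{B,X}(t)=|\Pi(t,o)|^2\lim_{R\to\infty}\ \prod_{x\in X\setminus B}\Bigl|\frac{x-t}{x-o}\Bigr|^{2\theta(x/R)}\prod_{j}\Bigl|\frac{a_j-t}{a_j-o}\Bigr|^{-2\theta(a_j/R)} .
\end{equation}
\end{theorem}

Thus, for $U=\R$, the weight is obtained from $|\Pi(t,o)|^2$ by moving the zeros of $\Pi(\cdot,o)$ to the particles of $X\setminus B$.

{\bf Remarks.} 1. For the sine-kernel and $o=0$, the $a_j$ are the nonzero integers. The second product in \eqref{product} then cancels $|\Pi(t,0)|^2$, and we recover the weight of \cite{B-cond}. For the Airy kernel, take $o$ to be a zero of $\mathrm{Ai}$. Then $\Pi(t,o)=\mathrm{Ai}'(o)\mathrm{Ai}(t)/(t-o)$, and the finite $a_j$ are the other zeros of $\mathrm{Ai}$.

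2. Let $e^{2i\vartheta}$ be the boundary function of a meromorphic inner function in the upper half-plane. The de Branges kernel $\sin(\vartheta(x)-\vartheta(y))/\pi(x-y)$ is covered by all three claims, although $\vartheta$ can grow arbitrarily fast, so that \eqref{growth} can fail. The choice $\vartheta(x)=\tan x$ on $U=\R\setminus(\pi/2+\pi\mathbb Z)$ gives a kernel with infinite singular set, covered by Claims 1 and 2.

3. The weight is positive almost everywhere. Hence $\Prob_\Pi$ is quasi-invariant under all compactly supported diffeomorphisms of $U$.

\subsection{Earlier work and the plan of the argument.}
Rigidity was proved by Ghosh \cite{G} for the sine-process, and by Bufetov \cite{B-rigid} for integrable kernels with power bounds on $F$ and $G$. Bufetov and Shirai \cite{BS} deduced it for de Branges kernels. The equivalence of Palm measures in \cite{B-quasi,BS} requires \eqref{growth}. The later work of Bufetov and Lazag \cite{BL}, which builds on \cite{B-cond}, assumes both \eqref{growth} and rigidity. In \cite{B-cond} the deterministic factor of the weight is defined as an expectation and is evaluated for the sine and Bessel kernels. We know of no earlier form of Theorem \ref{sharp} or of the implication (a)$\Rightarrow$(b).

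Section 2 uses the variance criterion of Ghosh and Peres. The growth condition is replaced by the observation that the commutator of $\Pi$ with $(x-z)^{-1}$ has rank at most two, so that its Hilbert--Schmidt norm is controlled by its operator norm. Section 3 rests on the conditional kernels of Bufetov, Qiu and Shamov \cite{BQS}. That conditioning preserves integrability is known, see Claeys and Glesner \cite{CG}; for the recovery of a symmetric kernel from its minors, compare Stevens \cite{St}. In Section 4 we exhaust $L$ by spaces of weighted polynomials. The operator $T$ appears in \cite{BR}, its eigenbasis is a version of the orthogonal bases of de Branges \cite{dB}, and the functionals \eqref{Psi} are modelled on those of \cite{B-quasi}. Passing to the limit in the Gibbs equations of finite ensembles is also the approach of \cite{DHLM} to the $\mathrm{Sine}_\beta$ process. The example of Section 5 hides a hole along a random ray of a binary tree; the second moment estimate used there is standard in the detection of hidden paths \cite{ACHZ}.

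We do not treat discrete phase spaces, and we give no criterion for the rigidity of an individual kernel with uncountable singular set.

\section{Commutators and rigidity.}

\subsection{Preliminaries.}
Put $S_g(X)=\sum_{x\in X}g(x)$. For bounded $g$, put
\[
\|g\|_\Pi^2=\tfrac12\|[g,\Pi]\|_\HS^2=\tfrac12\iint|g(x)-g(y)|^2|\Pi(x,y)|^2dx\,dy .
\]
If $g$ is real and $\int|g|\Pi(x,x)\,dx<\infty$, then
\begin{equation}\label{var}
\operatorname{Var}S_g=\|g\|_\Pi^2\le\int g^2\,\Pi(x,x)\,dx .
\end{equation}
We shall also use the following standard fact.

\begin{lemma}\label{TV}
Let $K_n$ and $K$ be positive semi-definite kernels of determinantal processes. Suppose that $K_n\to K$ pointwise on $V\times V$ and that $\sup_nK_n(x,x)$ is integrable over $V$. Then the restrictions of $\Prob_{K_n}$ to $V$ converge to that of $\Prob_K$ in total variation.
\end{lemma}

\begin{proof}
The density of the event $X\cap V=\{x_1,\dots,x_m\}$ is
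\[
\sum_{k\ge0}\frac{(-1)^k}{k!}\int_{V^k}\det K_n(x_i,x_j)_{i,j=1}^{m+k}\,dx_{m+1}\dots dx_{m+k}.
\]
By Hadamard's inequality and dominated convergence, these densities converge pointwise. Now apply Scheff\'e's lemma.
\end{proof}

\subsection{A scale-invariant bound.}
Put $r_z(x)=(x-z)^{-1}$ for $z\notin\R$. Lipschitz constants on $\RR$ refer to the chordal metric $d(x,y)=|r_i(x)-r_i(y)|$, for which $x\mapsto1/x$ is an isometry.

\begin{lemma}\label{scale}
Let $\Pi$ be integrable. Then $\operatorname{rank}[r_z,\Pi]\le2$ and $\iint d^2|\Pi|^2\le2$. For every Lipschitz function $\gamma$ on $\RR$, every $s\in\R$ and every $\eps>0$,
\[
\bigl\|\gamma\bigl((x-s)/\eps\bigr)\bigr\|_\Pi\le\operatorname{Lip}\gamma .
\]
\end{lemma}

\begin{proof}
The commutator has the kernel $-r_z(x)r_z(y)\omega(x,y)$, so its rank is at most two. It equals $(1-\Pi)r_z\Pi-\Pi r_z(1-\Pi)$, so its norm is at most $|\operatorname{Im}z|^{-1}$. Thus $\|[r_z,\Pi]\|_\HS^2\le2|\operatorname{Im}z|^{-2}$. It remains to note that for $z=s+i\eps$ the chordal distance between $(x-s)/\eps$ and $(y-s)/\eps$ is $\eps|r_z(x)-r_z(y)|$.
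\end{proof}

\subsection{Proof of Claim 2 of Theorem \ref{main}.}
Let $\Pi$ be integrable, with $\Sing$ countable.

\begin{lemma}\label{cutoff}
For any compact $V\subset\RR\setminus\Sing$ and any $\eps>0$ there is a smooth function $\phi:\RR\to[0,1]$, equal to $1$ on $V$ and vanishing near $\Sing$, with $\|\phi\|_\Pi\le\eps$.
\end{lemma}

\begin{proof}
Enumerate $\Sing=\{s_1,s_2,\dots\}$ and fix $j$. Put $g_k(x)=\theta(k(x-s_j))$ if $s_j\in\R$, and $g_k(x)=1-\theta(x/k)$ if $s_j=\infty$. By Lemma \ref{scale}, the functions $(g_k(x)-g_k(y))\Pi(x,y)$ are bounded in $L_2(U\times U)$. They tend to zero pointwise, and hence weakly. By Mazur's lemma, some convex combination $\psi_j$ of the $g_k$ with large indices has $\|\psi_j\|_\Pi\le2^{-j}\eps$. It equals $1$ near $s_j$ and $0$ on $V$.

By compactness, the interiors of finitely many sets $\{\psi_j=1\}$, $j\le J$, cover $\Sing$. Take $\phi=\prod_{j\le J}(1-\psi_j)$. Since $|\phi(x)-\phi(y)|\le\sum_{j\le J}|\psi_j(x)-\psi_j(y)|$, we have $\|\phi\|_\Pi\le\eps$.
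\end{proof}

Let compact sets $U_n$ exhaust $U$; by this we always mean that they increase and that each compact subset lies in one of them. Choose compact sets $V_n$ exhausting $\RR\setminus\Sing$ so quickly that
\begin{equation}\label{Vn}
\iint_{x\notin V_n}d(x,y)^2|\Pi(x,y)|^2dx\,dy\le4^{-n},\qquad\sup_{q\in U_n}\int_{U\setminus V_n}|k_q|^2dx\le4^{-n}.
\end{equation}
Let $\phi_n$ be given by Lemma \ref{cutoff} with $V=V_n$ and $\eps=2^{-n}$.

\begin{proposition}\label{rigid}
If $\int_B\Pi(x,x)\,dx<\infty$, then $\#_B$ agrees almost surely with an $\F_{U\setminus B}$-measurable function.
\end{proposition}

\begin{proof}
Put $g_n=\phi_n+(1-\phi_n)\chi_B$. By \eqref{var} and dominated convergence,
\[
\|g_n\|_\Pi\le2^{-n}+\Bigl(\int_B(1-\phi_n)^2\,\Pi(x,x)\,dx\Bigr)^{1/2}\to0 .
\]
Since $S_{g_n}=\#_B+S_{\phi_n\chi_{U\setminus B}}$, the variable $\#_B$ is the $L_2$-limit of the $\F_{U\setminus B}$-measurable variables $\E S_{g_n}-S_{\phi_n\chi_{U\setminus B}}$.
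\end{proof}

Claim 2 of Theorem \ref{main} is proved.

\section{Conditional kernels. Proof of Claim 1 of Theorem \ref{main}.}

\subsection{The implication (b)$\Rightarrow$(a).}
We use the following result of \cite{BQS} (Definition 1.10 and Lemma 1.11 of the arXiv version). Let $B\subset U$ be compact, and let compact sets $C_n$ exhaust $U\setminus B$. Let $P_n$ be the Palm kernel of $\Pi$ at the points of $X\cap C_n$. It is obtained by iterating the operation
\[
\Pi\mapsto\Pi^p(x,y)=\Pi(x,y)-\frac{\Pi(x,p)\Pi(p,y)}{\Pi(p,p)} .
\]
Then, almost surely, the operators
\[
K_n=\chi_BP_n(1-\chi_{C_n}P_n)^{-1}\chi_B
\]
are defined and converge in trace norm to a positive contraction $K$ on $L_2(B)$, and $\Prob_\Pi(\cdot|X;U\setminus B)=\Prob_K$.

Since $F(p)\cdot G(p)=0$ in \eqref{integ}, we have
\[
(x-y)\Pi^p(x,y)=\Bigl(F(x)-\frac{\Pi(x,p)}{\Pi(p,p)}F(p)\Bigr)\cdot\Bigl(G(y)-\frac{\Pi(p,y)}{\Pi(p,p)}G(p)\Bigr).
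\]
So $P_n$ is integrable, and $\operatorname{rank}[r_i,P_n]\le2$. Put $W=(1-\chi_{C_n}P_n)^{-1}$. As $r_i$ commutes with indicators,
\[
[r_i,K_n]=\chi_B(1+P_nW\chi_{C_n})\,[r_i,P_n]\,W\chi_B .
\]
A bound on the rank survives norm limits, so $\operatorname{rank}[r_i,K]\le2$.

By rigidity, the number of particles under $\Prob_K$ is the constant $l=\#_B(X)$. Its variance is $\operatorname{tr}(K-K^2)$, so $K$ is the projection onto a subspace $H$ of dimension $l$. We may assume that $l\geq1$. Now
\[
\operatorname{rank}(1-K)r_iK+\operatorname{rank}(1-K)r_{-i}K=\operatorname{rank}[r_i,K]\le2 .
\]
Hence $\dim(H+r_zH)\le l+1$ for $z=i$ or for $z=-i$. Multiplication by $x-z$ gives $\dim(H+xH)\le l+1$.

Put $H_k=\{\varphi:\varphi,x\varphi,\dots,x^k\varphi\in H\}$. Then $H_{k+1}$ is the kernel of the map $\varphi\mapsto x^{k+1}\varphi$ from $H_k$ to $(H+xH)/H$. Therefore $\dim H_k\ge l-k$, and $H_{l-1}$ contains a function $h\ne0$. The functions $h,xh,\dots,x^{l-1}h$ are linearly independent, so they span $H$. Thus $\Prob_K$ is the orthogonal polynomial ensemble with the weight $|h|^2$.

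\subsection{The implication (a)$\Rightarrow$(b).}
An orthogonal polynomial ensemble has a fixed number of particles, so (a) implies rigidity. It is determinantal with a real kernel $K$, and by the Christoffel--Darboux formula the function $\Omega(x,y)=(x-y)K(x,y)$ has the form $A_1(x)A_2(y)-A_2(x)A_1(y)$. Every such function satisfies the Pl\"ucker identity
\begin{equation}\label{pl}
\Omega(x,y)\Omega(a,b)=\Omega(x,a)\Omega(y,b)-\Omega(x,b)\Omega(y,a).
\end{equation}
Conversely, any solution of \eqref{pl} has rank at most two: fix $a,b$ with $\Omega(a,b)\ne0$, if there are any. The identity is preserved when $\Omega$ is multiplied by $c(x)c(y)$.

Let compact sets $B_n$ exhaust $U$. Take jointly measurable versions of the $k$-point correlation functions of $\Prob_\Pi(\cdot|X;U\setminus B_n)$. At almost every $\bt\in U^k$ they form, for large $n$, a reverse martingale with respect to $\F_{U\setminus B_n}$, with mean $\det\Pi(t_i,t_j)$. The $\sigma$-algebra $\bigcap_n\F_{U\setminus B_n}$ is trivial under $\Prob_\Pi$, by \cite{BQS,OO}. By Fubini's theorem, for a typical $X$ we obtain real Christoffel--Darboux kernels $K_n$ whose principal minors of orders $1,2,3$ converge almost everywhere to those of $\Pi$. Expanding the minors, we find that, almost everywhere,
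\begin{gather*}
|K_n(x,y)|\to|\Pi(x,y)|,\\
K_n(u,x)K_n(x,y)K_n(y,u)\to\operatorname{Re}\bigl(\Pi(u,x)\Pi(x,y)\Pi(y,u)\bigr).
\end{gather*}
Comparison of absolute values shows that the last triple product is real. Pass to the limit in \eqref{pl} and use the continuity of $\Pi$. We obtain that, for every $u$, the function $\Pi(u,x)\omega(x,y)\Pi(y,u)$ satisfies \eqref{pl}, and that
\begin{equation}\label{pt}
|\omega(x,y)\omega(u,b)|\le|\omega(x,u)\omega(y,b)|+|\omega(x,b)\omega(y,u)|
\end{equation}
for all $x,y,u,b\in U$.

We may assume that $\Pi\neq0$. Choose $u$ with $\Pi(u,u)>0$, and choose $b\ne u$ so close to $u$ that $\omega(u,b)\ne0$. Put $O=\{x:\Pi(x,u)\ne0\}$. We have shown that $\omega$ has rank at most two on $O\times O$. By \eqref{pt}, $\Pi(x,y)=0$ for distinct $x,y\in U\setminus O$. At an interior point $x$ of $U\setminus O$ we therefore have $\Pi(x,x)=0$, and so $\Pi(x,\cdot)=0$. Hence all $3\times3$ minors of $\omega$ vanish when their arguments lie in the dense set $O\cup\operatorname{int}(U\setminus O)$. By continuity they vanish identically, and $\Pi$ is integrable. Theorem \ref{main} is proved.

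\section{Palm measures and the weights.}
Throughout this section the assumptions of \S\ref{weights} are in force.

\subsection{Multiplicative functionals.}
Let $P$ be a projection kernel, and let $\q$ be an $l$-tuple with $\det P(q_i,q_j)>0$. Then $J=P-P^\q$ is the projection onto the span of the functions $P(\cdot,q_i)$. Let $g$ be real and bounded, with $\int|g|P(x,x)\,dx<\infty$. We have $\|g\|_{P^\q}\le\|g\|_P+\sqrt2\|gJ\|_\HS$ and $|\operatorname{tr}gJ|\le\sqrt l\,\|gJ\|_\HS$. By \eqref{var},
\begin{equation}\label{palmvar}
\Bigl\|S_g-\int gP(x,x)\,dx\Bigr\|_{L_2(\Prob_P^\q)}\le\V_P^\q(g):=\|g\|_P+(\sqrt2+\sqrt l)\|gJ\|_\HS .
\end{equation}
The case $l=0$ is allowed. We shall see in \S\ref{exh} that $D(\q)>0$ for all $\q$.

Let $f$ be a finite sum of functions $f_{p,q}$, and put $g_n=(1-\phi_n)f$, with $\phi_n$ as in Section 2. For large $n$ we have $g_n=(1-\phi_n)g$, where $g$ is a fixed smooth function on $\RR$. Hence
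\[
|g_n(x)-g_n(y)|\le\|g\|_\infty|\phi_n(x)-\phi_n(y)|+\operatorname{Lip}(g)\,\chi_{U\setminus V_n}(x)\,d(x,y).
\]
Together with \eqref{Vn}, this gives, for every $\q$,
\begin{equation}\label{gn}
\V_\Pi^\q(g_n)=O(2^{-n}).
\end{equation}
Since $\phi_{n+1}f-\phi_nf=g_n-g_{n+1}$, the increments of the exponent in \eqref{Psi} are summable in $L_2(\Prob_\Pi^\q)$. Claim 3 of Proposition \ref{objects} follows.

\subsection{Exhaustion by orthogonal polynomial ensembles.}\label{exh}
By the closed graph theorem, $v:L(o)\to L$ is bounded. So $T$ is bounded and self-adjoint, and
\[
v\varphi=T\varphi+c(\varphi)k_o,\qquad\varphi\in L(o),
\]
for a bounded linear functional $c$. For $z\notin\R$ and $\varphi\in L(o)$ it follows that
\begin{equation}\label{res}
(v-z)^{-1}\varphi=(T-z)^{-1}\varphi-c\bigl((T-z)^{-1}\varphi\bigr)\,(v-z)^{-1}k_o .
\end{equation}

\begin{lemma}\label{trace}
Let $\Gamma\in C^2(\R)$ be supported in $[-2,2]$, and let $R>0$. The operator $Q\Gamma(Rv)Q-\Gamma(RT)$ on $L(o)$ has trace norm at most $C\|\Gamma\|_{C^2}$, where $C$ is an absolute constant.
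\end{lemma}

\begin{proof}
By \eqref{res}, the operator $Q(Rv-z)^{-1}Q-(RT-z)^{-1}$ has rank at most one. Its trace norm is therefore at most $2/|\operatorname{Im}z|$. The function $\widetilde\Gamma(a+ib)=(\Gamma(a)+ib\Gamma'(a))\theta(b)$ is supported in a fixed square, and $|\bar\partial\widetilde\Gamma|\le C|b|\,\|\Gamma\|_{C^2}$. It remains to apply the Cauchy--Pompeiu (Helffer--Sj\"ostrand) formula
\[
\Gamma(\la)=\frac1\pi\iint\frac{\bar\partial\widetilde\Gamma(a+ib)}{\la-a-ib}\,da\,db .\qedhere
\]
\end{proof}

If $G\in C^2_c(\R)$ vanishes near the countable compact set $v(\Sing)$, then $QG(v)Q$ is of trace class. By the lemma, so is $G(T)$. Thus the essential spectrum of $T$ lies in $v(\Sing)$. The spectrum is then countable, $T$ has an orthonormal eigenbasis, and the $a_j$ accumulate only on $\Sing$.

Since $v$ has no eigenfunctions in $L_2(U)$, the identity $(v-\la_j)e_j=c(e_j)k_o$ gives $c(e_j)\ne0$ and
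\begin{equation}\label{ej}
(1-\la_j(x-o))\,e_j(x)=c(e_j)\,(x-o)\,k_o(x).
\end{equation}
In particular, $k_o(a_j)=0$ whenever $a_j\in U$. Conversely, suppose that $k_o(a)=0$. By Assumption \ref{div}, the function $e=(x-o)k_o/(x-a)$ lies in $L(o)$. Moreover, $(v-v(a))e$ is a multiple of $k_o$, so $Te=v(a)e$. Claim 1 of Proposition \ref{objects} is proved.

Let $\Pi_N$ be the projection onto $L_N=\operatorname{span}(e_0,\dots,e_N)$. By \eqref{ej} and a count of dimensions,
\begin{equation}\label{LN}
L_N=h_N\cdot\operatorname{span}(1,x,\dots,x^N),\qquad h_N=\frac{k_o}{\prod_{j=1}^N(1-\la_j(x-o))}\in L .
\end{equation}
So $\Prob_{\Pi_N}$ is the orthogonal polynomial ensemble with the weight $|h_N|^2$. We have $\Pi_N\uparrow\Pi$ strongly, and the kernels converge pointwise. Since $\Pi(t,t)>0$, we have $h_N(t)\ne0$ for large $N$. Consequently, $D(\q)\ge D_N(\q):=\det\Pi_N(q_i,q_j)>0$ for large $N$.

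The $N$-th term in \eqref{wPi} is
\[
w_N(t)=|h_N(t)|^2\exp\int f_{t,o}\,\Pi_N(x,x)\,dx .
\]
Choose $\psi\in C_c^\infty(U)$ equal to $1$ near $t$ and $o$. Then $(1-\psi)f_{t,o}=G(v)$ with $G\in C_c^\infty(\R)$. For large $j$ the point $a_j$ lies outside the support of $\psi$, and
\begin{align*}
\log\frac{w_j(t)}{w_{j-1}(t)}&=\int f_{t,o}|e_j|^2dx-f_{t,o}(a_j)\\
&=\int\psi f_{t,o}|e_j|^2dx+\bigl\langle(QG(v)Q-G(T))e_j,e_j\bigr\rangle .
\end{align*}
The first terms are absolutely summable because $\sum_j|e_j(x)|^2=\Pi(x,x)$ is locally bounded. The second terms are absolutely summable by Lemma \ref{trace}. Proposition \ref{objects} is proved.

\begin{lemma}\label{conv}
If $g$ is Lipschitz on $\RR$, then $\V_{\Pi_N}^\q(g)\to\V_\Pi^\q(g)$ for every $\q$.
\end{lemma}

\begin{proof}
Let $u=(v-z)^{-1}$ with $z=\pm i$. Define a bounded operator $M$ of rank one by
\[
M\varphi=\bigl(\|k_o\|^{-2}\langle\varphi,k_o\rangle-c((T-z)^{-1}Q\varphi)\bigr)\,uk_o .
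\]
By \eqref{res}, we have $(u-M)\varphi=(T-z)^{-1}Q\varphi$ for $\varphi\in L$. So $u-M$ preserves $L$ and each $L_N$. Therefore
\[
(1-\Pi_N)u\Pi_N=(1-\Pi_N)M\Pi_N\to(1-\Pi)M\Pi=(1-\Pi)u\Pi
\]
in Hilbert--Schmidt norm. Using both signs of $z$, we get $[u,\Pi_N]\to[u,\Pi]$ in that norm. As $|u(x)-u(y)|$ is comparable to $d(x,y)$, it follows that $\|g\|_{\Pi_N}\to\|g\|_\Pi$. Finally, the vectors $\Pi_Nk_{q_i}$ converge to the linearly independent vectors $k_{q_i}$, so $\Pi_N-\Pi_N^\q\to\Pi-\Pi^\q$ in Hilbert--Schmidt norm.
\end{proof}

\subsection{Proof of Claim 1 of Theorem \ref{explicit}.}
Put $f=\sum_if_{p_i,q_i}$ and $g_n=(1-\phi_n)f$. For large $N$, the explicit density of the ensemble $\Prob_{\Pi_N}$ gives $d\Prob_{\Pi_N}^\p=e^{\xi_N}d\Prob_{\Pi_N}^\q$, where
\begin{gather*}
\xi_N=\log c_N+S_f-\int f\,\Pi_N(x,x)\,dx,\\
c_N=\frac{D_N(\q)}{D_N(\p)}\,\frac{\Delta(\p)^2}{\Delta(\q)^2}\prod_i\frac{w_N(p_i)}{w_N(q_i)} .
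\end{gather*}
The constants $c_N$ converge to the deterministic factor $c_\infty\in(0,\infty)$ in \eqref{RN}. Let $\sigma(s)=(1+e^s)^{-1}$, a bounded Lipschitz function. Let $\Phi$ be a bounded Borel function of the configuration in a compact subset of $U$. Then
\begin{equation}\label{sym}
\int\Phi\,\sigma(\xi_N)\,d\Prob_{\Pi_N}^\p=\int\Phi\,\sigma(-\xi_N)\,d\Prob_{\Pi_N}^\q .
\end{equation}
Define $\xi_{N,n}$ by replacing $f$ with $\phi_nf$ in $\xi_N$. By \eqref{palmvar}, replacing $\xi_N$ with $\xi_{N,n}$ changes the two sides of \eqref{sym} by at most $\|\Phi\|_\infty\V_{\Pi_N}^\p(g_n)$ and $\|\Phi\|_\infty\V_{\Pi_N}^\q(g_n)$. By Lemma \ref{conv} and \eqref{gn}, these bounds have limits $O(2^{-n})$ as $N\to\infty$.

For fixed $n$, the new integrands depend only on the configuration in a set over which $\Pi(x,x)$ is integrable. Also $\Pi_N^\p\to\Pi^\p$ pointwise and $\Pi_N^\p(x,x)\le\Pi(x,x)$, and likewise for $\q$. Lemma \ref{TV} thus allows us to let $N\to\infty$. Then we let $n\to\infty$ and obtain
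\[
\int\Phi\,\sigma(\xi)\,d\Prob_\Pi^\p=\int\Phi\,\sigma(-\xi)\,d\Prob_\Pi^\q,\qquad\xi=\log c_\infty+\sum_i\log\Psi_{p_i,q_i}.
\]
Here $\xi$ is finite almost surely under both measures, and $\Phi$ is arbitrary. Hence $d\Prob_\Pi^\p=e^\xi d\Prob_\Pi^\q$, which is \eqref{RN}.

\subsection{Proof of Claim 2 of Theorem \ref{explicit}.}
Fix $l\ge1$ and an $l$-tuple $\q$. Taking the upper limit in \eqref{Psi}, we may regard $\Psi_{t,o}(Y)$ as a Borel function of $(t,Y)$. For each $\bt$ we have $\Psi_{t_i,q_i}=\Psi_{t_i,o}/\Psi_{q_i,o}$ almost surely under $\Prob_\Pi^\q$. Let $\Phi\ge0$ be a Borel function. The definition of Palm measures, formula \eqref{RN} and Tonelli's theorem give
\begin{align*}
&\int_{\#_B(X)=l}\Phi(X\cap B,X\setminus B)\,d\Prob_\Pi(X)\\
&\qquad=\frac1{l!}\int_{B^l}D(\bt)\int_{Y\cap B=\emptyset}\Phi(\bt,Y)\,d\Prob_\Pi^{\bt}(Y)\,d\bt\\
&\qquad=\int_{Y\cap B=\emptyset}\kappa(Y)\int_{B^l}\Phi(\bt,Y)\,\Delta(\bt)^2\prod_iw_\Pi(t_i)\Psi_{t_i,o}(Y)\,d\bt\ d\Prob_\Pi^\q(Y),
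\end{align*}
where $\kappa(Y)$ does not depend on $\bt$. So, given $X\setminus B$ and $\#_B(X)=l$, the particles in $B$ form the asserted ensemble. By Proposition \ref{rigid}, the conditioning on $\#_B$ is redundant.

\subsection{Proof of Claim 3 of Theorem \ref{explicit}.}
Fix $t$ with $\Pi(t,o)\ne0$, and put $f=f_{t,o}$. Define
\begin{gather*}
m(g)=\int g|e_0|^2dx+\sum_{j\ge1}\Bigl(\int g|e_j|^2dx-g(a_j)\Bigr),\\
\overline S_g=\lim_{n\to\infty}\bigl(S_{\phi_ng}-\E S_{\phi_ng}\bigr),
\end{gather*}
where $\E$ refers to $\Prob_\Pi$. Then $w_\Pi(t)\Psi_{t,o}=|\Pi(t,o)|^2\exp(m(f)+\overline S_f)$. Write $f=f_R+\gamma_R$, with $f_R(x)=\theta(x/R)f(x)$. The function $f_R$ vanishes near $\Sing$, so
\[
m(f_R)+\overline S_{f_R}=S_{f_R}-\sum_jf_R(a_j).
\]
For large $R$ we have $\gamma_R=R^{-1}\Gamma_R(Rv)$, where the functions
\[
\Gamma_R(\tau)=2R\log\bigl|1-(t-o)\tau/R\bigr|\cdot\bigl(1-\theta(o/R+1/\tau)\bigr)
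\]
are supported in $[-2,2]$ and bounded in $C^2$. Lemma \ref{trace} gives $m(\gamma_R)=O(1/R)$. Lemma \ref{scale}, with $s=o$ and $\eps=R$, gives $\|\gamma_R\|_\Pi=O(1/R)$. As in \eqref{gn}, $\|(1-\phi_n)\gamma_R\|_\Pi\to0$ when $n\to\infty$, so $\E\overline S_{\gamma_R}^{\,2}=O(R^{-2})$. Therefore $m(\gamma_R)+\overline S_{\gamma_R}\to0$ almost surely along the powers of $2$.

This proves \eqref{product} with $X$ in place of $X\setminus B$. Removing the finitely many particles of $X\cap B$ multiplies both sides by the same factor. An application of Fubini's theorem completes the proof of Theorem \ref{explicit}.

\section{A process that is not rigid. Proof of Theorem \ref{sharp}.}
The uncountable closed set $\partial U$ contains a nonempty perfect set $\Sigma$. We obtain $\Pi$ as a limit of orthogonal polynomial ensembles whose weights have atoms on $\Sigma$. The atoms gradually pass their mass to $U$, which makes the limit a projection. They also multiply so fast that the particles seen in $U\setminus I$ do not reveal whether the first atom was occupied.

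\subsection{Two operations on ensembles.}
A \emph{model} $\m$ consists of an integer $N\ge1$, a finite set $S\subset\Sigma$ of \emph{sites} with masses $m_s>0$, and a smooth real function $h$ on $U$ without zeros. We require that the product of $h$ with any rational function whose finite poles lie in $\partial U$ belong to $L_2(U)$. Put
\[
\nu=h^2dx+\sum_{s\in S}m_s\delta_s .
\]
Let $\Prob_\m$ be the $N$-particle process on $U\cup S$ with density proportional to $\Delta^2$ with respect to $\nu^{\otimes N}$. Let $P_0,\dots,P_{N-1}$ be the first orthonormal polynomials of $\nu$, and put $K(x,y)=\sum_jP_j(x)P_j(y)$. The restriction of $\Prob_\m$ to $U$ is determinantal, with kernel $\Pi_\m(x,y)=h(x)h(y)K(x,y)$. This kernel defines a positive contraction in $L_2(U)$, and $\Pi_\m(x,x)>0$. Define its \emph{defect} by
\[
\mathcal D_\m(x)=h(x)^2\sum_{s\in S}m_sK(x,s)^2 .
\]
The reproducing property of $K$ and the Cauchy--Schwarz inequality give
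\begin{equation}\label{defect}
\Bigl|\Pi_\m(x,y)-\int_U\Pi_\m(x,t)\Pi_\m(t,y)\,dt\Bigr|\le\sqrt{\mathcal D_\m(x)\mathcal D_\m(y)} .
\end{equation}

We introduce two operations on models. Each depends on a small parameter $\eps$, and to each we associate a random move of configurations.

\emph{Splitting of a site $s$.} Choose $s'\in\Sigma\setminus S$. Since $\Sigma$ is perfect, $\eps=|s'-s|$ can be arbitrarily small. Replace $N$ by $N+1$, $h$ by $h/(x-s)$, and $m_t$ by $m_t/(t-s)^2$ for $t\in S\setminus\{s\}$. Give both $s$ and $s'$ the mass $\mu=2m_s/\eps^2$. The \emph{move} is as follows. If $s$ is occupied, add a particle at $s'$. If $s$ is empty, add a particle at $s$ or at $s'$ with equal probabilities.

\emph{Leakage.} For each $s\in S$ choose a smooth probability density $\beta_s$ with compact support in $(U\setminus I)\cap(s-\eps,s+\eps)$. Replace $m_s$ by $\frac34m_s$, and replace $h^2$ by $h^2+\frac14\sum_sm_s\beta_s$, keeping the sign of $h$. In the \emph{move}, each particle at a site $s$ \emph{leaks}, independently with probability $\frac14$, to a random point of $U$ with density $\beta_s$.

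\begin{lemma}\label{ops}
Let $\m_\eps$ be obtained from $\m$ by one of these operations. As $\eps\to0$:
\begin{itemize}
\item[(i)] $\Pi_{\m_\eps}\to\Pi_\m$ locally uniformly on $U\times U$, with all derivatives;
\item[(ii)] $\mathcal D_{\m_\eps}$ converges locally uniformly on $U$, to $\mathcal D_\m$ for a splitting and to $\frac34\mathcal D_\m$ for a leakage;
\item[(iii)] the total variation distance between $\Prob_{\m_\eps}$ and the image of $\Prob_\m$ under the move tends to zero.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Leakage.} The moments of the new measure tend to those of $\nu$, and on any compact subset of $U$ the function $h$ is unchanged for small $\eps$. This gives (i) and (ii). Let $\pi(t,dx)$ be the transition kernel of one particle under the move. Up to normalization, the two measures in (iii) are the $\mathbf x$-marginals of
\[
\Delta(\mathbf x)^2\prod_i\nu(dt_i)\pi(t_i,dx_i)\qquad\text{and}\qquad\Delta(\bt)^2\prod_i\nu(dt_i)\pi(t_i,dx_i).
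\]
Since $|x_i-t_i|\le\eps$, we obtain (iii).

\emph{Splitting.} Denote the new data by tildes. In the space of polynomials of degree at most $N$, take the basis
\[
b_j=\Bigl(x-\frac{s+s'}2\Bigr)P_j\quad(j<N),\qquad b_N=\frac{\eps}{2\sqrt{m_s}} .
\]
Let $j<N$. Both in $L_2(U)$ and locally uniformly with all derivatives, we have $\tilde hb_j\to hP_j$ and $\tilde hb_N\to0$. At a site $t\ne s,s'$ we have
\[
\sqrt{\tilde m_t}\,b_j(t)\to\operatorname{sign}(t-s)\sqrt{m_t}\,P_j(t),\qquad\sqrt{\tilde m_t}\,b_N\to0 .
\]
At the sites $t=s,s'$ we have
\[
\sqrt\mu\,b_j(t)=\pm\sqrt{m_s/2}\,P_j(t),\qquad\sqrt\mu\,b_N=1/\sqrt2,
\]
with opposite signs at $s$ and at $s'$. Hence the Gram matrix $\mathcal G$ of this basis in $L_2(\tilde\nu)$ tends to the identity. Since $\tilde K(x,y)=\sum_{j,k}(\mathcal G^{-1})_{jk}b_j(x)b_k(y)$, the same limits give (i) and (ii). In (ii), each of $s$ and $s'$ contributes one half of the former contribution of $s$.

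To prove (iii), let $Y$ be the part of the configuration outside $\{s,s'\}$. With respect to the old measure $\nu$ in the variables $Y$, the unnormalized new densities are
\begin{align*}
&\mu\,\Delta(Y)^2\prod_{y\in Y}\frac{(y-t)^2}{(y-s)^2}&&\text{if only the site }t\in\{s,s'\}\text{ is occupied},\\
&\mu^2\eps^2\,\Delta(Y)^2\prod_{y\in Y}(y-s')^2&&\text{if both sites are occupied},\\
&\Delta(Y)^2\prod_{y\in Y}(y-s)^{-2}&&\text{if neither is occupied}.
\end{align*}
After division by $2\mu$, they converge in $L_1$ to $\frac12\Delta(Y)^2$, to $m_s\Delta(Y)^2\prod_y(y-s)^2$, and to $0$, respectively. These limits are the unnormalized densities of the image of $\Prob_\m$ under the move.
\end{proof}

\subsection{The limit kernel.}
Let $\m_0$ have $N=1$, a single site $s_0$ of mass $1$, and a smooth positive function $h_0$ with $\int h_0^2=1$ and $h_0\le C\exp(-|x|-1/\operatorname{dist}(x,\partial U))$. Put $b=\int_Ih_0^2\in(0,1]$. To pass from $\m_n$ to $\m_{n+1}$, split every site of $\m_n$ once, one after another, and then apply a leakage. We call this a \emph{round}. Write $\Pi_n$, $\mathcal D_n$, $\Prob_n$ for the objects attached to $\m_n$.

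Once $\m_n$ is known, we choose a compact set $W_n\subset U$ and a number $\eta_n>0$. The sets $W_n$ are to exhaust $U$, with $W_0=I$, and we require that
\begin{gather*}
\int_{U\setminus W_n}\Pi_n(x,y)^2dy\le4^{-n}\quad\text{for }x\in W_{n-1},\\
\eta_0\le\frac b{16},\qquad\eta_n\le\frac{\eta_{n-1}}2,\qquad2\eta_n<\min_{W_n}\Pi_n(x,x),\qquad2\eta_n|W_n|^{1/2}\le2^{-n}.
\end{gather*}
By Lemma \ref{ops}, the parameters of the next round can be chosen, successively, so that:
\begin{itemize}
\item all derivatives of $\Pi_{n+1}-\Pi_n$ of orders $0,\dots,n$ are at most $\eta_n$ in absolute value on $W_n\times W_n$;
\item $\mathcal D_{n+1}\le\frac34\mathcal D_n+\eta_n$ on $W_n$;
\item $\Prob_{n+1}$ differs by at most $\eta_n$, on every event, from the image of $\Prob_n$ under the moves of the round.
\end{itemize}

The kernels $\Pi_n$ converge locally uniformly to a smooth real symmetric kernel $\Pi$. We have $|\Pi-\Pi_n|\le2\eta_n$ on $W_n\times W_n$, so $\Pi(x,x)>0$ on $U$. By Fatou's lemma, $\Pi$ defines a contraction and $\Pi(x,\cdot)\in L_2(U)$. For $x\in W_{n-1}$,
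\[
\|\Pi_n(x,\cdot)-\chi_{W_n}\Pi(x,\cdot)\|_{L_2(U)}\le2^{1-n},
\]
so $\Pi_n(x,\cdot)\to\Pi(x,\cdot)$ in $L_2(U)$. Since $\mathcal D_n\to0$ pointwise, \eqref{defect} shows that $\Pi$ is a projection kernel. Identity \eqref{pl} passes to the limit, so it holds for $\omega(x,y)=(x-y)\Pi(x,y)$, and $\Pi$ is integrable.

Assumption \ref{div} now follows as in \cite[Proposition 3.3]{B-quasi}; we include the argument. Let $\varphi\in L(p)$ and put $\psi=\varphi/(x-p)$. By smoothness, $\|k_x-k_p\|=O(|x-p|)$, so $\psi\in L_2(U)$. We have
\[
(x-p)\,\Pi\psi(x)-\varphi(x)=\int\omega(x,y)\psi(y)\,dy,\qquad\int\omega(y,p)\psi(y)\,dy=\varphi(p)=0 .
\]
Apply \eqref{pl} to the points $x,y,p,p'$, where $\omega(p,p')\ne0$. It shows that the first integral is a constant multiple of $\omega(x,p)=(x-p)k_p(x)$. Hence $\Pi\psi-\psi$ is a multiple of $k_p$, and $\psi\in L$.

\subsection{Absence of rigidity.}
Let $\mathbb Q_n$ be the image of $\Prob_0$ under the moves of the first $n$ rounds. The measures $\Prob_n$ and $\mathbb Q_n$ differ by at most $2\eta_0\le b/8$ on every event.

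The sites produced by the rounds form a binary tree. Run $k$ rounds of moves from a single site, and record the vertices at which a particle leaks. Let $M_k^0$ be the law of this record if the initial site is empty, and $M_k^1$ its law if the initial site is occupied. We claim that $M_k^0\ll M_k^1$ and that
\begin{equation}\label{second}
x_k:=\int\Bigl(\frac{dM_k^0}{dM_k^1}\Bigr)^2dM_k^1\le\frac32 .
\end{equation}
Clearly $x_0=1$. Consider a site just before a leakage which is followed by $k$ further rounds. According as the site is empty or occupied, its record has the law
\[
\widetilde M^0=\delta_{\rm no}\otimes M_k^0\qquad\text{or}\qquad\widetilde M^1=\tfrac34\,\delta_{\rm no}\otimes M_k^1+\tfrac14\,\delta_{\rm yes}\otimes M_k^0 .
\]
Under $\widetilde M^1$, the density $d\widetilde M^0/d\widetilde M^1$ has mean $1$ and second moment $\frac43x_k$. By the splitting rule,
\[
M_{k+1}^1=\widetilde M^1\otimes\widetilde M^1,\qquad M_{k+1}^0=\tfrac12\bigl(\widetilde M^0\otimes\widetilde M^1+\widetilde M^1\otimes\widetilde M^0\bigr).
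\]
So $dM_{k+1}^0/dM_{k+1}^1$ is the average of two independent copies of that density. Therefore $x_{k+1}=\frac23x_k+\frac12$, and \eqref{second} follows.

The single particle of $\Prob_0$ lies in $I$ with probability $b/2$, and at $s_0$ with probability $1/2$. In the first case $\#_I=1$ under $\mathbb Q_n$, and the record has the law $M_n^0$. In the second case $\#_I=0$, and the record has the law $M_n^1$. In both cases the configuration in $U\setminus I$ is produced from the record by the same random rule.

Let $\mathcal A\in\F_{U\setminus I}$, and let $\alpha_0$ and $\alpha_1$ be its conditional probabilities in the two cases. By \eqref{second} and the Cauchy--Schwarz inequality, $\alpha_0^2\le\frac32\alpha_1$. Hence
\[
\mathbb Q_n\bigl(\mathcal A\,\triangle\,\{\#_I=1\}\bigr)\ge\frac b2(1-\alpha_0)+\frac12\alpha_1\ge\frac b2\Bigl(1-\alpha_0+\frac23\alpha_0^2\Bigr)\ge\frac b4 .
\]
It follows that $\Prob_n(\mathcal A\,\triangle\,\{\#_I=1\})\ge b/8$. Suppose that $\mathcal A$ depends only on the configuration in a compact subset of $U\setminus I$. Then Lemma \ref{TV} allows us to let $n\to\infty$, and we obtain
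\[
\Prob_\Pi\bigl(\mathcal A\,\triangle\,\{\#_I=1\}\bigr)\ge\frac b8 .
\]
Such events are dense in $\F_{U\setminus I}$ with respect to $\Prob_\Pi$, so the inequality holds for all $\mathcal A\in\F_{U\setminus I}$. Theorem \ref{sharp} is proved.

\begin{thebibliography}{99}

\bibitem{ACHZ} E. Arias-Castro, E. J. Cand\`es, H. Helgason, O. Zeitouni, Searching for a trail of evidence in a maze, Ann. Statist. 36 (2008); arXiv:math/0701668.

\bibitem{dB} L. de Branges, Hilbert spaces of entire functions, Prentice-Hall, 1968.

\bibitem{B-cond} A. I. Bufetov, Conditional measures of determinantal point processes, arXiv:1605.01400.

\bibitem{B-quasi} A. I. Bufetov, Quasi-symmetries of determinantal point processes, Ann. Probab. 46 (2018); arXiv:1409.2068.

\bibitem{B-rigid} A. I. Bufetov, Rigidity of determinantal point processes with the Airy, the Bessel and the Gamma kernel, Bull. Math. Sci. 6 (2016); arXiv:1506.07581.

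\bibitem{BL} A. I. Bufetov, P. Lazag, A determinantal point process governed by an integrable projection kernel is Giambelli compatible, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 26 (2025), 525--559.

\bibitem{BQS} A. I. Bufetov, Y. Qiu, A. Shamov, Kernels of conditional determinantal measures and the Lyons--Peres completeness conjecture, J. Eur. Math. Soc. 23 (2021), 1477--1519; arXiv:1612.06751.

\bibitem{BR} A. I. Bufetov, R. V. Romanov, Division subspaces and integrable kernels, Bull. Lond. Math. Soc. 51 (2019); arXiv:1707.03463.

\bibitem{BS} A. I. Bufetov, T. Shirai, Quasi-symmetries and rigidity for determinantal point processes associated with de Branges spaces, Proc. Japan Acad. Ser. A 93 (2017); arXiv:1606.01564.

\bibitem{CG} T. Claeys, G. Glesner, Determinantal point processes conditioned on randomly incomplete configurations, arXiv:2112.10642.

\bibitem{DHLM} D. Dereudre, A. Hardy, T. Lebl\'e, M. Ma\"ida, DLR equations and rigidity for the Sine-beta process, Comm. Pure Appl. Math. 74 (2021).

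\bibitem{G} S. Ghosh, Determinantal processes and completeness of random exponentials: the critical case, Probab. Theory Related Fields 163 (2015).

\bibitem{GP} S. Ghosh, Y. Peres, Rigidity and tolerance in point processes: Gaussian zeros and Ginibre eigenvalues, Duke Math. J. 166 (2017).

\bibitem{OO} H. Osada, S. Osada, Discrete approximations of determinantal point processes on continuous spaces: tree representations and tail triviality, J. Stat. Phys. 170 (2018).

\bibitem{ST} T. Shirai, Y. Takahashi, Random point fields associated with certain Fredholm determinants. I, J. Funct. Anal. 205 (2003).

\bibitem{St} M. Stevens, Equivalent symmetric kernels of determinantal point processes, Random Matrices Theory Appl. 10 (2021).

\end{thebibliography}
\end{document}
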